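\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,esint,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DA}{\Delta_{\mathcal{A}}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\loc}{_{\mathrm{loc}}}
\DeclareMathOperator{\capt}{cap}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Identification of the universal zero-set]{Identification of the universal zero-set\\ and the strong maximum principle\\ for quasilinear Schr\"odinger operators}
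\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orsina and Ponce proved that the strong maximum principle for \(-\Delta+V\), with an arbitrary Borel potential \(V\ge 0\), holds in each component of the complement of a set \(Z\) where all solutions vanish. We compute \(Z\) from \(V\). It consists of the points where a Wiener integral diverges, together with those fine components of the remaining set that satisfy an integral condition of Hopf type. The strong maximum principle holds in each component for all nonnegative supersolutions, with no boundary condition. The sets that occur as \(Z\) are exactly the finely closed \(G_\delta\) sets. We prove these results for operators of \(p\)-Laplace type with measurable coefficients, for every \(1<p<\infty\), in every bounded open set, and for potentials that may be measures.
\end{abstract}

\subjclass[2020]{Primary: 35B50, 35J10, 35J92; Secondary: 31C40, 31C45}
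\keywords{Schr\"odinger operator, strong maximum principle, singular potential, \(p\)-Laplacian, fine topology}

\maketitle

\section{Introduction and main results}

Let \(\Omega\subset\R^N\) be a bounded open set, with \(N\ge1\), and let \(1<p<\infty\). We wish to locate the zeros of nonnegative solutions and supersolutions of
\begin{equation}\label{eqMain}
-\DA w+|w|^{p-2}w\,V=f\quad\text{in the sense of distributions in \(\Omega\).}
\end{equation}
The operator \(\DA w=\operatorname{div}\cA(x,\nabla w)\) is modelled on the \(p\)-Laplacian, the datum \(f\) is nonnegative and bounded, and no summability is required of the nonnegative potential \(V\).

For the Laplacian in a smooth domain and a Borel function \(V:\Omega\to[0,+\infty]\), Orsina and Ponce introduced the \emph{universal zero-set} \(Z\), on which all solutions of the Dirichlet problem with such data vanish. Their main result \cite[Theorem~1.1]{OP} says that \(\Omega\setminus Z\) has at most countably many Sobolev-connected components, and that in each component a solution is either positive or identically zero. The set \(Z\) is defined through the solutions, and the theorem does not tell how to find it from \(V\). The answer is neither local nor monotone:

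\begin{example}[{\cite[Example~4.1]{OP}}]\label{exPlane}
In the unit ball, let \(V(x)=|x_1|^{-\alpha}\). For the Laplacian, \(Z\) is the whole ball when \(1\le\alpha<2\), and it is only the section \(\{x_1=0\}\) when \(\alpha\ge2\).
\end{example}

To our knowledge, \(Z\) has been identified in two general situations. Dimension one is covered by the work of Bertsch, Smarrazzo and Tesei \cite{BST}. For locally quasi-integrable potentials, where \(Z\) has zero capacity, Klimsiak \cite{Kl} found \(Z\) for a large class of linear operators; this refines the bounds on the size of the zero-set in \cite{An79,BP,OP16}. For an arbitrary Borel function \(V\), he reduces the validity of the classical strong maximum principle to the question whether a nontrivial supersolution exists \cite[Theorem~4]{Kl}, and refers to \cite{BST} for a criterion when \(N=1\).

In this paper we identify \(Z\) for every potential and in every dimension, and we do so without assuming that the operator is linear.

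We take a Carath\'eodory function \(\cA:\R^N\times\R^N\to\R^N\) and a constant \(\Lambda\ge1\) such that, for almost every \(x\), all \(a\ne b\) in \(\R^N\) and all \(t\ne0\),
\begin{equation}\label{eqStructure}
\begin{gathered}
\cA(x,ta)=|t|^{p-2}t\,\cA(x,a),\\
Q(a,b):=\bigl(\cA(x,a)-\cA(x,b)\bigr)\cdot(a-b)\ge\Lambda^{-1}(|a|+|b|)^{p-2}|a-b|^2,\\
|\cA(x,a)-\cA(x,b)|\le\Lambda(|a|+|b|)^{p-2}|a-b|.
\end{gathered}
\end{equation}
This covers the \(p\)-Laplacian and all uniformly elliptic linear operators in divergence form with bounded measurable coefficients, symmetric or not.

Capacity means \(W^{1,p}\) capacity, and a measure is \emph{diffuse} if it vanishes on sets of zero capacity. A \emph{potential} is any diffuse Borel measure \(V\) in \(\Omega\) with values in \([0,+\infty]\). It need not be \(\sigma\)-finite, and a Borel function \(V\ge0\) is identified with the measure \(V\dif x\). Sobolev functions are always identified with their precise representatives.

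\begin{definition}
A \emph{solution} with nonnegative datum \(f\in L^\infty(\Omega)\) is a function \(w\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)\) with \(\int|w|^{p-1}\dif V<\infty\) that satisfies \eqref{eqMain}. The \emph{universal zero-set} \(Z\) is the set of points of \(\Omega\) at which all solutions vanish.

A \emph{supersolution} is a measurable function \(u:\Omega\to[0,+\infty]\) such that \(v=\min\{u,1\}\) belongs to \(W^{1,p}\loc(\Omega)\), the measure \(v^{p-1}V\) is locally finite, and
\begin{equation}\label{eqSuper}
-\DA v+v^{p-1}V\ge0\quad\text{in the sense of distributions in \(\Omega\).}
\end{equation}
\end{definition}

The truncation only enlarges the class. A nonnegative \(u\in W^{1,p}\loc(\Omega)\) that itself satisfies \eqref{eqSuper} is a supersolution; see Section~\ref{secVariational}. For the Laplacian and a function \(V\), the same holds for \(u\in L^1\loc(\Omega)\) by Kato's inequality \cite{BP,OP16}. We evaluate a supersolution through its approximate lower limit
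\[
u_*(x)=\sup\bigl\{t\ge0:\{u\ge t\}\text{ has density one at }x\bigr\}.
\]
We shall see that a solution \(w\) is a supersolution and that every point of \(\Omega\) is a Lebesgue point of \(w\), so that \(w_*=w\).

Two tests determine \(Z\). The first one is local. For \(B_r(x)\subset\Omega\) and \(\psi\in W^{1,p}(B_r(x))\), let
\[
J_r(\psi)=\frac1{|B_r|}\biggl(\int_{B_r(x)}\bigl(|1-\psi|^p+r^p|\nabla\psi|^p\bigr)+r^p\int_{B_r(x)}|\psi|^p\dif V\biggr),
\]
and define
\[
\gamma(x,r)=\inf_\psi J_r(\psi),\qquad I(x,R)=\int_0^R\gamma(x,r)^{\frac1{p-1}}\frac{\dif r}{r}.
\]
This is a form of the Wiener integral of Dal~Maso and Mosco \cite{DMM}. We set
\[
S=\bigl\{x\in\Omega: I(x,R)=+\infty\text{ for all small }R>0\bigr\}.
\]
The set \(S\) does not depend on \(\cA\).

Recall that a set \(O\) is \emph{finely open} if, for every \(x\in O\),
\[
\int_0^1\Bigl(r^{p-N}\capt_p\bigl(B_r(x)\setminus O,B_{2r}(x)\bigr)\Bigr)^{\frac1{p-1}}\frac{\dif r}{r}<\infty.
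\]
Following \cite{OP}, a set is \emph{Sobolev-open} if it equals \(\{\xi>0\}\) for a nonnegative \(\xi\in W_0^{1,p}(\Omega)\) having every point of \(\Omega\) as a Lebesgue point. A set is \emph{Sobolev-connected} if it cannot be covered by two disjoint Sobolev-open sets that both meet it.

\begin{theorem}\label{thmSMP}
For every potential \(V\), the set \(\Omega\setminus S\) has at most countably many connected components in the fine topology. Each component \(D\) is finely open, Sobolev-open and Sobolev-connected, and every supersolution \(u\) satisfies
\[
\text{either}\quad u_*>0\ \text{ everywhere in }D\quad\text{or}\quad u_*\equiv0\ \text{ in }D.
\]
\end{theorem}

The second test decides which components carry a positive solution. It uses the operator \emph{without} potential. Given a Borel set \(U\subset\Omega\), let \(\theta_U\) be its torsion function, that is, the weak solution of \(-\DA\theta_U=1\) in the space of functions in \(W^{1,p}(\R^N)\) that vanish quasi-everywhere outside \(U\). The distribution \(\DA\theta_U\) is a finite measure in \(\R^N\), and we denote by \(\omega_U\) its restriction to \(\{\theta_U=0\}\). This nonnegative measure is the flux of \(\theta_U\) through the boundary of \(U\). For the \(p\)-Laplacian and a smooth open set \(U\), it equals \(|\nabla\theta_U|^{p-1}\cH^{N-1}\lfloor_{\partial U}\).

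Our main result is the following

\begin{theorem}\label{thmZ}
For every potential \(V\), the set \(Z\) is the union of \(S\) and of the components \(D\) of \(\Omega\setminus S\) that satisfy
\begin{equation}\label{eqH}\tag{H}
\omega_U(S)>0\quad\text{and}\quad\int_U\theta_D^{\,p-1}\dif V<\infty\qquad\text{for some Borel set }U\subset D.
\end{equation}
Every supersolution satisfies \(u_*=0\) everywhere in \(Z\setminus S\) and quasi-everywhere in \(S\). A solution with nonnegative datum \(f\in L^\infty(\Omega)\) exists if and only if \(f=0\) almost everywhere in \(Z\). It is then positive exactly on the components \(D\) such that \(\int_Df>0\).
\end{theorem}

In particular, \(\Omega\setminus Z\) is a union of components of \(\Omega\setminus S\), and the two theorems together contain \cite[Theorem~1.1]{OP}. Informally, \eqref{eqH} says that the Hopf lemma survives on part of \(S\). A function that is positive in \(D\) then has a corner along \(S\), which a supersolution cannot have.

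\begin{example}
Let \(N=1\). A component \(D\) is an interval, and \(\theta_D\) is comparable to the distance to \(\partial D\). The measure \(\omega_U\) charges an endpoint \(a\) of \(D\) exactly when \(U\) contains an interval ending at \(a\). Thus \(D\subset Z\) if and only if \(|x-a|^{p-1}\) is \(V\)-summable in \(D\) near some endpoint \(a\in\Omega\). For \(p=2\), one recovers the integral condition of \cite{BST}.
\end{example}

\begin{example}
Consider the potential of Example~\ref{exPlane} with the \(p\)-Laplacian. For \(\alpha<1\), the choice \(\psi=1\) shows that \(S=\emptyset\). For \(\alpha\ge1\), a function with \(J_r(\psi)<\infty\) has zero trace on \(\{x_1=0\}\), and \(S\) is this section. The components are two half-balls, in which \(\theta_D\le C|x_1|\). When \(1\le\alpha<p\), condition \eqref{eqH} holds with \(U=D\), so \(Z=\Omega\). When \(\alpha\ge p\), the function \(\min\{|x_1|,\epsilon\}^\beta\) is a supersolution for suitable \(\beta>1\) and \(\epsilon>0\), so \(Z=S\).

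The set \(U\) cannot be dispensed with. If one takes \(\alpha=1\) in \(\{x_2<0\}\) and \(\alpha=p\) in \(\{x_2\ge0\}\), then \eqref{eqH} holds with \(U=D\cap\{x_2<0\}\) but not with \(U=D\).
\end{example}

For the Laplacian, assertions (b) and (d) below supply in every dimension the criterion left open by \cite[Theorem~4]{Kl}.

\begin{corollary}\label{corMain}
Let \(V\) be a potential.
\begin{enumerate}[\upshape(a)]
\item Every potential \(V'\) with \(V/C\le V'\le CV\) has the same universal zero-set as \(V\).
\item There is a supersolution that is not zero almost everywhere if and only if \eqref{eqH} fails for some component.
\item If \(S\) has zero capacity, in particular if \(V\) is locally finite, then \(Z=S\). If \(\Omega\) is connected and \(\cH^{N-1}(S)=0\), then \(\Omega\setminus S\) has only one component.
\item Let \(\Omega\) be connected. Every supersolution satisfies \(u_*>0\) in \(\Omega\) or \(u_*\equiv0\) in \(\Omega\) if and only if either \(S=\emptyset\) or all components satisfy \eqref{eqH}.
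\end{enumerate}
\end{corollary}

We also determine which sets can occur:

\begin{theorem}\label{thmInverse}
A set \(F\subset\Omega\) is the universal zero-set of some potential if and only if \(F\) is a \(G_\delta\) set and \(\Omega\setminus F\) is finely open. The potential can then be chosen to be a Borel function \(V:\Omega\to[0,+\infty]\).
\end{theorem}

Since there are Sobolev-open sets that are not finely open \cite[Section~10]{OP}, not every Sobolev-closed set is a universal zero-set.

The proof in \cite{OP} rests on duality and on the fact that \(Z\) is the set of points that cannot be the pole of a Green's function. The next example indicates why we do not follow that route when \(p\ne2\), and why we make no claim about data that charge sets of zero capacity.

\begin{example}
Take the \(p\)-Laplacian in \(B_{1/2}(0)\) with \(p<N\), and \(V(x)=|x|^{-p}\bigl|\log|x|\bigr|^{-\beta}\) with \(\beta>0\). Then \(\gamma(0,r)\) is comparable to \(|\log r|^{-\beta}\), so \(0\in Z\) if and only if \(\beta\le p-1\). Let \(u\) be a positive radial solution of the homogeneous equation in the punctured ball that vanishes on the sphere. Its flux \(m=r^{N-1}|u'|^{p-1}\) satisfies \(-m'=r^{N-1}Vu^{p-1}\), and \(c\le r^{N-p}u^{p-1}\le Cm\) near the origin. Hence \(m\) is bounded, which means that a radial Green's function exists, if and only if \(\beta>1\). The two thresholds agree only for \(p=2\).
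\end{example}

Section~\ref{secVariational} introduces variational solutions, in the framework of \cite{DMMu}, and the defect measures which, as in \cite{OP}, can prevent them from being solutions. In Section~\ref{secWiener} we prove pointwise positivity outside \(S\), using estimates of Gariepy and Ziemer \cite{GZ} and of Kilpel\"ainen and Mal\'y \cite{KM}. That \(S\) is the zero-set of the variational solution with datum \(1\) is a version of the Wiener criterion for relaxed Dirichlet problems, and we do not claim it as new; see \cite{DMM} for \(p=2\) and the account of the nonlinear case in \cite{BM}.

In Section~\ref{secComponents} we obtain the components as the atoms of a \(\sigma\)-algebra and prove Theorem~\ref{thmSMP}. The property that defines this \(\sigma\)-algebra was shown in \cite{BOP} to hold for the components of \cite{OP}. A related minimum principle on quasi-open sets, without potential, is in \cite{FMZ}.

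Sections~\ref{secNoFlux} to~\ref{secProofs} contain the proof of Theorem~\ref{thmZ}. The form of \eqref{eqH} is inspired by the criterion of Grigor'yan and Hansen \cite{GH} for the existence of bounded solutions of linear Schr\"odinger equations. See also \cite{An12,VY} for linear boundary problems in smooth or Lipschitz domains. In the linear case, one produces \(U\) by subtracting two solutions. The main new step, in Section~\ref{secFlux}, replaces this subtraction with an estimate for the logarithmic gradients of three functions. Only there do we need the quantitative form of \eqref{eqStructure}; we do not know whether strict monotonicity would suffice. Theorem~\ref{thmInverse} is proved in Section~\ref{secInverse} with the help of a theorem of Kilpel\"ainen \cite{Ki}.

\section{Variational solutions and defect measures}\label{secVariational}

We omit the variable \(x\) in \(\cA\), write \(p'=p/(p-1)\), and extend functions in \(W_0^{1,p}(\Omega)\) by zero. By \eqref{eqStructure}, \(\cA(a)\cdot a\ge|a|^p/\Lambda\) and \(|\cA(a)|\le\Lambda|a|^{p-1}\). We use freely the following properties of Sobolev functions \cite{HKM,MZ}. Quasi-every point is a Lebesgue point, so an inequality that holds almost everywhere holds quasi-everywhere. A convergent sequence in \(W^{1,p}\) has a subsequence that converges quasi-everywhere. A function in \(W^{1,p}\) that is dominated in absolute value by a function in \(W_0^{1,p}\) belongs to \(W_0^{1,p}\).

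If \(u\in W^{1,p}\loc(O)\) and \(\mu=-\DA u\) is a locally finite signed measure in an open set \(O\), then \(\mu\) is diffuse \cite{GR}. Mollification and dominated convergence then give
\begin{equation}\label{eqTest}
\int\cA(\nabla u)\cdot\nabla\varphi=\int\varphi\dif\mu
\end{equation}
for every \(\varphi\in W^{1,p}(O)\cap L^\infty(O)\) with compact support in \(O\). For instance, suppose that a nonnegative \(u\in W^{1,p}\loc(\Omega)\) satisfies \eqref{eqSuper}. Taking \(\varphi=\eta\min\{k(1-u)^+,1\}\), with \(0\le\eta\in C_c^\infty(\Omega)\), and letting \(k\to\infty\), we find that \(\min\{u,1\}\) satisfies \eqref{eqSuper} as well.

Let \(X=W_0^{1,p}(\Omega)\cap L^p(\Omega;V)\), which is a reflexive Banach space, and let \(X_c\) be the set of its nonnegative bounded elements with compact support in \(\Omega\). Every nonnegative \(\varphi\in X\) is a limit in \(W^{1,p}\) of elements of \(X_c\), namely \(\min\{\varphi,\eta_n^+\}\) with \(\eta_n\in C_c^\infty(\Omega)\) tending to \(\varphi\). Set
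\[
\cE(u,\varphi)=\int\cA(\nabla u)\cdot\nabla\varphi+\int|u|^{p-2}u\,\varphi\dif V.
\]
Given a nonnegative \(f\in L^\infty(\Omega)\), the Minty--Browder theorem yields a unique \emph{variational solution} \(\zeta_f\in X\) of
\begin{equation}\label{eqVar}
\cE(\zeta_f,\varphi)=\int f\varphi\quad\text{for every }\varphi\in X.
\end{equation}
Testing with \(\zeta_f^-\) shows that \(\zeta_f\ge0\). Testing with the positive part of a difference shows that \(\zeta_f\) is nondecreasing in \(f\) and nonincreasing in \(V\). In particular, \(\zeta_f\) is bounded, by comparison with the case \(V=0\).

A solution \(w\) with datum \(f\) coincides with \(\zeta_f\). Indeed, \(w\in X\), and \eqref{eqMain} extends by approximation to bounded test functions in \(W_0^{1,p}(\Omega)\), and then by truncation to \(X\). Hence solutions are nonnegative and are supersolutions. In the other direction we have

\begin{proposition}\label{propDefect}
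Let \(w=\zeta_f\). There is a finite nonnegative diffuse measure \(\lambda\) in \(\R^N\), called the \emph{defect measure} of \(w\), such that
\begin{gather}
-\DA w+w^{p-1}V=f\chi_{\{w>0\}}-\lambda\quad\text{in the sense of distributions in \(\R^N\),}\label{eqDefect}\\
\lambda(\R^N)+\int w^{p-1}\dif V=\int_{\{w>0\}}f.\label{eqMass}
\end{gather}
Moreover, for every \(\varphi\in X\),
\begin{equation}\label{eqCarrier}
\lambda(\{\varphi\ne0\})=0\quad\text{and}\quad f\varphi=0\ \text{ almost everywhere in }\{w=0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let \(0\le\eta\in C_c^\infty(\R^N)\) and use \(\eta\min\{kw,1\}\) in \eqref{eqVar}. We discard the nonnegative term containing \(\cA(\nabla w)\cdot\nabla w\) and let \(k\to\infty\). This gives
\begin{equation}\label{eqSub}
\int\cA(\nabla w)\cdot\nabla\eta+\int\eta\,w^{p-1}\dif V\le\int_{\{w>0\}}f\eta.
\end{equation}
Hence \(w^{p-1}V\) is finite and \eqref{eqDefect} holds for a nonnegative diffuse measure \(\lambda\) supported in \(\overline\Omega\). A test function equal to \(1\) near \(\overline\Omega\) gives \eqref{eqMass}. For a nonnegative bounded \(\varphi\in X\), comparison of \eqref{eqTest} and \eqref{eqVar} gives
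\[
\int\varphi\dif\lambda+\int_{\{w=0\}}f\varphi=0.
\]
Applying this to \(\min\{|\varphi|,1\}\), we get \eqref{eqCarrier}.
\end{proof}

For a Borel set \(F\), let \(\infty_F\) be the potential that assigns the value \(0\) to a set \(E\) if \(E\cap F\) has zero capacity, and \(+\infty\) otherwise. The torsion function \(\theta_U\) is the variational solution with datum \(1\) for the potential \(\infty_{\Omega\setminus U}\), and \(\omega_U\) is its defect measure.

We call \(u\) a \emph{variational supersolution} if it is nonnegative and bounded, belongs to \(W^{1,p}\loc(\Omega)\cap L^p\loc(\Omega;V)\), and satisfies \(\cE(u,\varphi)\ge0\) for every \(\varphi\in X_c\). Each \(\zeta_f\) is a variational supersolution. By \eqref{eqTest}, so is \(\min\{u,1\}\) for every supersolution \(u\).

\begin{lemma}\label{lemCut}
Let \(u\) be a variational supersolution and \(\varphi\in X_c\). As \(k\to\infty\),
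\[
\int_{\{ku<\varphi\}}|k\nabla u|^p\to0\quad\text{and}\quad\min\{ku,\varphi\}\to\chi_{\{u>0\}}\varphi\ \text{ in }W^{1,p}(\Omega).
\]
\end{lemma}

\begin{proof}
The sets \(E_k=\{0<ku<\varphi\}\) decrease to the empty set, and \(\nabla u=0\) almost everywhere in \(\{u=0\}\). From \(\cE(ku,(\varphi-ku)^+)\ge0\) and Young's inequality,
\[
\int_{E_k}|k\nabla u|^p\le C\int_{E_k}|\nabla\varphi|^p+C\int_{E_k}\varphi^p\dif V\to0.
\]
The second assertion follows because
\(\nabla\min\{ku,\varphi\}=\chi_{E_k}k\nabla u+\chi_{\{u>0\}\setminus E_k}\nabla\varphi\).
\end{proof}

To compare defect measures we use a form of Kato's inequality:

\begin{lemma}\label{lemContact}
Let \(u\le v\) be functions in \(W^{1,p}(\R^N)\) such that \(\DA u\) and \(\DA v\) are finite measures. Then \(\DA u\le\DA v\) on \(\{u=v\}\).
\end{lemma}

\begin{proof}
Let \(\phi_j=(1-j(v-u))^+\) and \(0\le\eta\in C_c^\infty(\R^N)\). By \eqref{eqTest} and the monotonicity of \(\cA\),
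\[
\int\eta\phi_j\dif(\DA u-\DA v)\le\int\phi_j\bigl(\cA(\nabla v)-\cA(\nabla u)\bigr)\cdot\nabla\eta.
\]
As \(j\to\infty\), \(\phi_j\to\chi_{\{u=v\}}\). The right-hand side tends to zero since \(\nabla u=\nabla v\) almost everywhere in \(\{u=v\}\).
\end{proof}

\section{The Wiener test and pointwise positivity}\label{secWiener}

In this section, balls are centered at \(x\). We prove

\begin{proposition}\label{propWiener}
If \(x\in\Omega\setminus S\) and \(u\) is a variational supersolution such that \(\{u>0\}\) has density one at \(x\), then \(u_*(x)>0\). Moreover,
\[
S=\{x\in\Omega:\zeta_1(x)=0\},
\]
and all elements of \(X\) and all variational supersolutions vanish quasi-everywhere in \(S\).
\end{proposition}

By a \emph{competitor} in \(B_r\) we mean a function \(\psi\) with \(0\le\psi\le1\) and \(J_r(\psi)<\infty\). By truncation, competitors suffice to compute \(\gamma(x,r)\). Note that \(\eta\psi\in X\) for every \(\eta\in C_c^\infty(B_r)\). Since \(r^N\gamma(x,r)\) is nondecreasing in \(r\),
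\begin{equation}\label{eqGamma}
\gamma(x,r)\le C\,I(x,2r)^{p-1}.
\end{equation}
For \(x\notin S\), both sides tend to zero as \(r\to0\).

The first lemma follows the method of \cite{GZ}. It applies in particular to every \(\zeta_f\).

\begin{lemma}\label{lemUpper}
Let \(O\subset\Omega\) be open and let \(w\in W^{1,p}\loc(O)\) be nonnegative and bounded. Assume that \(w^{p-1}V\) is locally finite and \(-\DA w+w^{p-1}V\le K\) in \(O\), for some constant \(K\ge0\). Then every \(x\in O\) is a Lebesgue point of \(w\), with \(w(x)=\lim_{r\to0}\esssup_{B_r}w\), so that \(w\) is upper semicontinuous. The set \(\{w>0\}\) is finely open and does not meet \(S\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemUpper}]
Here constants may depend on \(w\), \(K\) and \(x\), but not on the small radius \(r\). Let
\[
M(r)=\esssup_{B_r}w,\qquad z=M(3r)-w+r^{p'},\qquad m=m(r)=\essinf_{B_r}z.
\]
Since \(m(r)=M(3r)-M(r)+r^{p'}\) and \(M\) is monotone and bounded, \(m(r)\to0\) and \(\int_0m(r)\dif r/r<\infty\).

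In \(B_{3r}\) we have \(z^{p-1}\ge r^p\), hence \(-\DA z+Kr^{-p}z^{p-1}\ge0\). By the weak Harnack inequality \cite[Theorem~1.2]{Tr}, there is \(q>p-1\) such that
\[
\Bigl(\fint_{B_{2r}}z^q\Bigr)^{1/q}\le Cm.
\]
Fix \(0<\epsilon<p-1\) with \((1+\epsilon)(p-1)\le q\). Testing with \(\eta^pz^{-\epsilon}\), where \(\eta\) is a cutoff function, we get
\[
\int_{B_{3r/2}}z^{-1-\epsilon}|\nabla z|^p\le Cr^{-p}\int_{B_{2r}}z^{p-1-\epsilon}\le Cr^{N-p}m^{p-1-\epsilon}.
\]
By H\"older's inequality,
\[
\int_{B_{3r/2}}|\nabla w|^{p-1}\le\bigl(Cr^{N-p}m^{p-1-\epsilon}\bigr)^{\frac1{p'}}\Bigl(\int_{B_{2r}}z^{(1+\epsilon)(p-1)}\Bigr)^{\frac1p}\le Cr^{N-p+1}m^{p-1}.
\]
We now test the inequality for \(w\) with \(\eta w\), where \(\eta\) is a cutoff function in \(B_{3r/2}\) equal to \(1\) in \(B_r\). Using also \(r^p\le m^{p-1}\) and \(z^p\le Cz^{p-1}\), we obtain
\begin{equation}\label{eqGZ}
\int_{B_r}\bigl(|M(3r)-w|^p+r^p|\nabla w|^p\bigr)+r^p\int_{B_r}w^p\dif V\le Cr^Nm(r)^{p-1}.
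\end{equation}
Thus \(x\) is a Lebesgue point and \(w(x)=\lim_{r\to0}M(r)\).

Assume that \(w(x)>0\), and let \(\psi=w/M(3r)\). By \eqref{eqGZ}, \(\gamma(x,r)\le J_r(\psi)\le Cm(r)^{p-1}\), whence \(x\notin S\). Since \(1-\psi=1\) on \(\{w=0\}\), multiplying \(1-\psi\) by a cutoff function gives
\[
\capt_p\bigl(\{w=0\}\cap B_{r/2},B_r\bigr)\le Cr^{N-p}m(r)^{p-1}.
\]
Hence \(\{w>0\}\) is finely open.
\end{proof}

For the converse we use \cite[Theorem~1.6]{KM}: if \(p\le N\), \(z\) is nonnegative and \(\cA\)-superharmonic in \(B_{3r}\) and \(\mu=-\DA z\), then
\begin{equation}\label{eqKM}
c\,\mathbf W^\mu(x,r)\le z(x)\le C\inf_{B_r}z+C\,\mathbf W^\mu(x,2r),
\end{equation}
where \(\mathbf W^\mu(x,r)=\int_0^r(t^{p-N}\mu(B_t))^{1/(p-1)}\dif t/t\) and the constants depend only on \(N\), \(p\) and \(\Lambda\). We recall from \cite[Chapter~7]{HKM} that an \(\cA\)-superharmonic function equals its essential lower limit at every point. The locally bounded \(\cA\)-superharmonic functions are the locally bounded functions \(z\in W^{1,p}\loc\) with this property and \(-\DA z\ge0\).

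\begin{lemma}\label{lemLower}
There is \(\epsilon_0=\epsilon_0(N,p,\Lambda)>0\) with the following property. Let \(B_R\Subset\Omega\), and let \(h\in W^{1,p}(B_R)\cap L^p(B_R;V)\) satisfy \(0\le h\le1\) and \(\cE(h,\varphi)=0\) for every \(\varphi\in X_c\) supported in \(B_R\). If
\[
\fint_{B_R}(1-h)\le\epsilon_0\quad\text{and}\quad I(x,R)\le\epsilon_0,
\]
then \(x\) is a Lebesgue point of \(h\) and \(h(x)>1/2\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemLower}]
As in \eqref{eqSub}, we have \(-\DA h+h^{p-1}V\le0\) in \(B_R\). Hence Lemma~\ref{lemUpper} applies, \(\mu=\DA h\) is a nonnegative measure, and \(z=1-h\) is \(\cA\)-superharmonic with \(-\DA z=\mu\). We claim that
\begin{equation}\label{eqRiesz}
\mu(B_r)\le Cr^{N-p}\gamma(x,2r)\quad\text{for }0<r\le R/2.
\end{equation}
Let \(\phi\ge0\) be a bounded Sobolev function with compact support in \(B_R\). Using \((1+h)\phi^p\) in \eqref{eqTest}, we get
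\[
\int\phi^p\dif\mu+\Lambda^{-1}\int\phi^p|\nabla h|^p\le2p\Lambda\int\phi^{p-1}|\nabla h|^{p-1}|\nabla\phi|,
\]
and so \(\int\phi^p\dif\mu\le C\int|\nabla\phi|^p\). Take a competitor \(\psi\) in \(B_{2r}\) and a cutoff function \(\eta\) in \(B_{2r}\) equal to \(1\) in \(B_r\). The choice \(\phi=\eta(1-\psi)\) gives
\[
\int_{B_r}(1-\psi)^p\dif\mu\le Cr^{N-p}J_{2r}(\psi).
\]
On the other hand, \((\eta\psi)^p\in X_c\), so the equation for \(h\) gives
\[
\int_{B_r}\psi^p\dif\mu\le\int(\eta\psi)^p\dif\mu=\int h^{p-1}(\eta\psi)^p\dif V\le Cr^{N-p}J_{2r}(\psi).
\]
Adding these estimates and minimizing over \(\psi\) proves \eqref{eqRiesz}.

When \(p\le N\), we apply \eqref{eqKM} with \(r=R/4\) to get \(z(x)\le C\fint_{B_R}z+CI(x,R)\). When \(p>N\), we test with \(\eta^pz\), for a cutoff function \(\eta\) in \(B_{R/4}\), and use Morrey's inequality. Together with \eqref{eqRiesz} and \eqref{eqGamma}, this gives
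\[
z(x)^p\le C\fint_{B_R}z^p+CR^{p-N}\mu(B_{R/4})\le C\fint_{B_R}z+CI(x,R)^{p-1}.
\]
In both cases \(z(x)<1/2\) if \(\epsilon_0\) is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propWiener}]
Let \(\psi\) be a competitor in \(B_{2R}\). By Lemma~\ref{lemCut}, applied to \(\psi\) times a cutoff function,
\[
\limsup_{k\to\infty}J_R\bigl(\min\{ku,\psi\}\bigr)\le2^NJ_{2R}(\psi)+\frac{|B_R\cap\{u=0\}|}{|B_R|}.
\]
Given \(\epsilon>0\), we can therefore choose \(R\), \(\psi\) and \(k\) so that \(I(x,R)\le\epsilon_0\) and \(g=\min\{ku,\psi\}\) satisfies \(J_R(g)\le\epsilon\).

Let \(Y=W_0^{1,p}(B_R)\cap L^p(B_R;V)\). By the Minty--Browder theorem, there is \(h\in g+Y\) with \(\cE(h,\varphi)=0\) for every \(\varphi\in Y\). The functions \(h^-\), \((h-1)^+\) and \((h-ku)^+\) are dominated by \(|h-g|\), and so belong to \(Y\). Testing with the first two gives \(0\le h\le1\). The third one, extended by zero, is then in \(X_c\), and the monotonicity of \(\cE\) gives \(h\le ku\). Testing with \(h-g\), we get
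\[
\int_{B_R}|\nabla h|^p\le C\int_{B_R}|\nabla g|^p+C\int_{B_R}g^p\dif V\le C\epsilon R^{N-p}.
\]
By the Poincar\'e inequality for \(h-g\), it follows that \(\fint_{B_R}(1-h)\le C\epsilon^{1/p}\). For small \(\epsilon\), Lemma~\ref{lemLower} applies and yields \(u_*(x)\ge1/(2k)\).

By \eqref{eqCarrier} with \(f=1\), every element of \(X\), and hence every competitor, vanishes almost everywhere in \(\{\zeta_1=0\}\). Thus \(|B_r\cap\{\zeta_1=0\}|\le\gamma(x,r)|B_r|\), and \(\{\zeta_1>0\}\) has density one at every \(x\notin S\). By the first part, \(\zeta_1>0\) in \(\Omega\setminus S\). By Lemma~\ref{lemUpper}, \(\zeta_1=0\) in \(S\).

Finally, for \(\varphi\in X_c\), Lemma~\ref{lemCut} shows that \(\min\{k\zeta_1,\varphi\}\to\varphi\) in \(W^{1,p}(\Omega)\). Hence \(\varphi=0\) quasi-everywhere in \(S\). This extends to \(X\) by approximation, and to variational supersolutions after multiplication by a cutoff function.
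\end{proof}

\section{Decomposition of $\Omega\setminus S$ and proof of Theorem~\ref{thmSMP}}\label{secComponents}

\begin{definition}
A measurable set \(A\subset\Omega\) \emph{splits} if \(\chi_A\varphi\in W^{1,p}(\Omega)\) for every \(\varphi\in X\).
\end{definition}

In this case \(\nabla(\chi_A\varphi)=\chi_A\nabla\varphi\) by the locality of the gradient, and \(\chi_A\varphi\in X\). It follows that the splitting sets form a \(\sigma\)-algebra, and that it suffices to check the definition for \(\varphi\in X_c\). By Lemma~\ref{lemCut}, \(\{u>0\}\) splits for every variational supersolution \(u\). We also have
\begin{equation}\label{eqSplit}
\zeta_{f\chi_A}=\chi_A\zeta_f\quad\text{almost everywhere, whenever \(A\) splits.}
\end{equation}
To see this, write \(\zeta_f=w_1+w_2\) and \(\varphi=\varphi_1+\varphi_2\), where \(\varphi\in X\) and the index \(1\) denotes the product with \(\chi_A\). The functions \(w_1\varphi_2\) and \(w_2\varphi_1\) vanish almost everywhere, hence quasi-everywhere. Therefore
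\[
\cE(w_1,\varphi)=\cE(w_1,\varphi_1)=\cE(\zeta_f,\varphi_1)=\int f\chi_A\varphi.
\]

\begin{proposition}\label{propAtoms}
The set \(\Omega\setminus S\) is a finite or countable disjoint union of nonempty splitting sets \(D\) such that
\begin{enumerate}[\upshape(a)]
\item \(D\) has density one at each of its points;
\item for every splitting set \(A\), either \(D\cap A\) or \(D\setminus A\) is negligible;
\item \(\zeta_{\chi_D}=\chi_D\zeta_1\) at every point of \(\Omega\), and so \(D=\{\zeta_{\chi_D}>0\}\).
\end{enumerate}
\end{proposition}

The proof is based on a zero-one law for densities.

\begin{lemma}\label{lemDensity}
For every \(x\in\Omega\setminus S\) there is \(R_x>0\) such that the following holds for every splitting set \(A\). The ratio \(d_A(r)=|A\cap B_r(x)|/|B_r|\) tends to \(1\) as \(r\to0\) if \(d_A(R_x)\ge1/2\), and to \(0\) otherwise.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemDensity}]
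If \(\psi\) is a competitor in \(B_r(x)\), then \(\chi_A\psi\in W^{1,p}(B_r(x))\), with gradient \(\chi_A\nabla\psi\). Let \(t\) be its mean value. By the Poincar\'e inequality and \(|\chi_A-\chi_A\psi|\le|1-\psi|\),
\[
2^{-p}\min\{d_A(r),1-d_A(r)\}\le\fint_{B_r(x)}|\chi_A-t|^p\le CJ_r(\psi).
\]
Hence \(\min\{d_A(r),1-d_A(r)\}\le C\gamma(x,r)\), and the right-hand side tends to zero. Choose \(R_x\) so that it is less than \(1/2\) for \(r\le R_x\). The continuous function \(d_A\) then does not take the value \(1/2\) in \((0,R_x]\), and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAtoms}]
For \(x\in\Omega\setminus S\), let \(\cF_x\) be the family of splitting sets with density one at \(x\). It contains \(\Omega\setminus S=\{\zeta_1>0\}\) and is stable under finite intersections. It is also stable under countable intersections, because the condition \(d_A(R_x)\ge1/2\) passes to decreasing limits. Hence \(\cF_x\) has an element \(A_x\) of least measure. This set has positive measure and is contained, up to a negligible set, in every element of \(\cF_x\).

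If \(A\) splits, then either \(A\) or \(\Omega\setminus A\) belongs to \(\cF_x\), so \(A_x\) has property (b). In particular, any two sets \(A_x\) and \(A_y\) are either equal or disjoint, up to negligible sets. We say that \(x\) and \(y\) are equivalent in the first case. There are at most countably many classes.

The class \(D\) of \(x\) consists of the points of \(\Omega\setminus S\) at which \(A_x\) has density one, and \(A_x\) has density zero at the other points of \(\Omega\setminus S\). Since \(A_x\cap S\) is negligible, the Lebesgue density theorem shows that \(D=A_x\) up to a negligible set. Thus \(D\) splits and satisfies (a) and (b). By \eqref{eqSplit}, the identity in (c) holds almost everywhere. It holds at every point of \(\Omega\setminus S\) because of the densities just computed, and in \(S\) because \(0\le\zeta_{\chi_D}\le\zeta_1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSMP}]
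Let \(D\) be one of the sets in Proposition~\ref{propAtoms}. By (c) and Lemma~\ref{lemUpper}, \(D\) is finely open and Sobolev-open.

Suppose that \(D\subset O_1\cup O_2\), where \(O_1\) and \(O_2\) are disjoint and are either both finely open or both Sobolev-open. Sets of either kind are measurable, have density one at each of their points, and meet almost every line parallel to a coordinate axis in a relatively open set. For Sobolev-open sets, the last property follows from the absolute continuity of precise representatives on lines. For finely open sets, see \cite[Chapter~2]{MZ} and \cite[Section~8]{BBL}.

Let \(\varphi\in X_c\), and let \(\tilde\varphi\) be the precise representative of \(\chi_D\varphi\). By Lemma~\ref{lemCut} with \(u=\zeta_{\chi_D}\), it vanishes quasi-everywhere outside \(D\). On almost every line parallel to an axis, \(\tilde\varphi\) is therefore absolutely continuous and vanishes outside \(D\). Each interval of \(\{\tilde\varphi>0\}\) on such a line lies in \(O_1\) or in \(O_2\). Hence \(\chi_{O_1}\tilde\varphi\) is absolutely continuous on the line, with derivative \(\chi_{O_1}\tilde\varphi'\). This proves that \(D\cap O_1\) splits. By (b), one of the sets \(D\cap O_i\) is negligible. As it has density one at each of its points, it is empty. Thus \(D\) is connected in both senses, and the sets \(D\) are the fine components of \(\Omega\setminus S\).

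Let \(u\) be a supersolution. Since \(\{u>0\}\) splits, either \(u=0\) almost everywhere in \(D\) or \(u>0\) almost everywhere in \(D\). In the first case, \(u_*\equiv0\) in \(D\) by (a). In the second case, \(u_*>0\) in \(D\) by (a) and Proposition~\ref{propWiener} applied to \(\min\{u,1\}\).
\end{proof}

\section{Supersolutions exclude flux through $S$}\label{secNoFlux}

So far we have only used test functions that vanish on \(S\). We now use \eqref{eqSuper} across \(S\).

\begin{proposition}\label{propNoFlux}
Let \(u\) be a supersolution. Let \(v\in W_0^{1,p}(\Omega)\) be a nonnegative bounded function such that \(\DA v\) and \(v^{p-1}V\) are finite measures in \(\Omega\). If \(v=0\) almost everywhere in \(\{u=0\}\), then \(\DA v\le0\) on \(S\).
\end{proposition}

\begin{proof}
We may assume that \(u\le1\). Let \(\mu=-\DA v+v^{p-1}V\) and \(0\le\eta\in C_c^\infty(\Omega)\). For fixed \(k\), set \(\phi_j=(1-j(ku-v)^+)^+\). By \eqref{eqTest} and \eqref{eqSuper},
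\[
\int\bigl(\cA(\nabla v)-\cA(k\nabla u)\bigr)\cdot\nabla(\eta\phi_j)\le\int\eta\phi_j\dif\mu+\int\eta\phi_j\bigl((ku)^{p-1}-v^{p-1}\bigr)\dif V.
\]
The term containing \(\nabla\phi_j\) is nonnegative, and \(\phi_j\to\chi_{\{ku\le v\}}\) as \(j\to\infty\). Hence
\[
\int_{\{ku<v\}}\bigl(\cA(\nabla v)-\cA(k\nabla u)\bigr)\cdot\nabla\eta\le\int_{\{ku\le v\}}\eta\dif\mu.
\]
We let \(k\to\infty\). The sets \(\{ku<v\}\) decrease to a negligible set, so the term with \(\nabla v\) tends to zero. Since \(v\in X\), we may apply Lemma~\ref{lemCut} to \(v\) times a cutoff function equal to \(1\) on the support of \(\eta\). Thus the term with \(k\nabla u\) also tends to zero. As \(\{ku\le v\}\) decreases to \(\{u=0\}\), we conclude that \(\mu\ge0\) on \(\{u=0\}\). By Proposition~\ref{propWiener}, \(u=v=0\) quasi-everywhere in \(S\). Since \(\mu\) is diffuse, \(-\DA v=\mu\ge0\) on \(S\).
\end{proof}

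\section{Persistence of the flux}\label{secFlux}

We fix a component \(D\) and write \(w=\zeta_{\chi_D}\) and \(\theta=\theta_D\). We show that the flux of \(w\) through \(S\) survives when one removes from \(D\) the region where \(w\) is much smaller than \(\theta\).

\begin{proposition}\label{propFlux}
Let \(\lambda\) be the defect measure of \(w\), and let
\[
U_L=\bigl\{x\in D:\theta(x)<e^Lw(x)\bigr\}.
\]
Then \(\int_{U_L}\theta^{p-1}\dif V<\infty\) for every \(L\), and
\[
\liminf_{L\to\infty}\omega_{U_L}(S)\ge\lambda(S).
\]
\end{proposition}

We need an inequality for the quantity \(Q\) defined in \eqref{eqStructure}. In this section \(\alpha=\min\{1,p-1\}\) and \(\beta=\max\{1,p-1\}\), so that \(\alpha\beta=p-1\), and constants depend only on \(p\) and \(\Lambda\).

\begin{lemma}\label{lemAlgebra}
For all \(a,b,c\in\R^N\) and \(0<t\le1\),
\[
Q(b,c)-Q(a,c)\le Ct^\alpha Q(a,c)+Ct^{-\beta}Q(a,b).
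\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemAlgebra}]
Let \(g(s)=(|a|+s)^{p-2}s\), with \(g(0)=0\). Since \(\alpha\le sg'(s)/g(s)\le\beta\), the function \(g\) is increasing, \(g(ts)\le t^\alpha g(s)\) and \(g(s/t)\le t^{-\beta}g(s)\). Let \(r=|c-a|\) and \(s=|b-a|\). The numbers \(|a|+|c|\) and \(|a|+r\) agree up to a factor \(2\), and so do \(|a|+|b|\) and \(|a|+s\). By \eqref{eqStructure}, \(g(r)r\le CQ(a,c)\), \(g(s)s\le CQ(a,b)\), and
\begin{multline*}
Q(b,c)-Q(a,c)-Q(a,b)\\
=\bigl(\cA(c)-\cA(a)\bigr)\cdot(a-b)+\bigl(\cA(a)-\cA(b)\bigr)\cdot(c-a)\le C\bigl(g(r)s+g(s)r\bigr).
\end{multline*}
The sum \(g(r)s+g(s)r\) is at most \(2t^\alpha g(r)r\) if \(s\le tr\), and at most \(2t^{-\beta}g(s)s\) otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propFlux}]
The measure \(\sigma=w^{p-1}V\) is finite and carried by \(D\), which gives the first assertion. Fix \(L>2\) and let \(U=U_L\). Since \(w>0\) in \(D\), the sets \(U_L\) increase to \(D\). Hence
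\[
\epsilon_L:=|D\setminus U_{L-2}|+\sigma(D\setminus U_{L-2})\to0\quad\text{as }L\to\infty.
\]

\emph{Step 1. Reduction to the flux created inside \(D\).}
Let \(v\) be the variational solution with datum \(\chi_D\) for the potential \(V+\infty_{\Omega\setminus U}\), and let \(\nu\) be its defect measure. By comparison,
\[
0\le v\le w\le\theta\quad\text{and}\quad v\le\theta_U.
\]
Here \(w\le\theta\) because \(w\) vanishes outside \(D\), so that \((w-\theta)^+\) is admissible in both equations. The function \((e^Lw-\theta)^+\) is admissible in the equation for \(v\) and is positive in \(U\). By \eqref{eqCarrier}, \(\nu(U)=0\) and \(v>0\) almost everywhere in \(U\). Thus, in \(\R^N\),
\begin{equation}\label{eqThree}
-\DA w=\chi_D-\sigma-\lambda,\qquad-\DA\theta=\chi_D-\omega_D,\qquad-\DA v=\chi_U-v^{p-1}V-\nu,
\end{equation}
with \(\lambda(D)=\omega_D(D)=0\). By \eqref{eqMass}, each of the three measures in \eqref{eqThree} has total variation at most \(2|D|\), and
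\[
\nu(\R^N)\ge|U|-\sigma(D)=\lambda(\R^N)-|D\setminus U|.
\]
The functions \(v\), \(w\) and \(\theta_U\) vanish quasi-everywhere outside \(D\). By Lemma~\ref{lemContact}, \(\nu\le\lambda\) and \(\nu\le\omega_U\) on \(\R^N\setminus D\). Therefore
\begin{equation}\label{eqReduction}
\omega_U(S)\ge\nu(S)\ge\nu(\R^N)-\nu(D)-\lambda(\R^N\setminus S)\ge\lambda(S)-\epsilon_L-\nu(D).
\end{equation}
It remains to show that \(\nu(D)=\nu(D\setminus U)\) tends to zero as \(L\to\infty\).

\emph{Step 2. Two energy estimates.}
Given \(\delta>0\), let \(\bar v=v+\delta\), \(\bar w=w+\delta\), \(\bar\theta=\theta+\delta\), and
\[
a=\nabla\log\bar w,\quad b=\nabla\log\bar\theta,\quad c=\nabla\log\bar v,\quad\ell=\log\frac{\bar\theta}{\bar w},\quad\rho=\frac{\bar v}{\bar w}.
\]
Then \(0<\rho\le1\), \(\nabla\ell=b-a\) and \(\nabla\log\rho=c-a\). By homogeneity,
\[
\cA(\nabla w)=\bar w^{p-1}\cA(a),\qquad\cA(\nabla\theta)=\bar\theta^{p-1}\cA(b),\qquad\cA(\nabla v)=\bar v^{p-1}\cA(c).
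\]
In \(D\) we have \(0\le\ell\le\log(\theta/w)\). Hence, up to a set of zero capacity,
\begin{equation}\label{eqLevel}
\{\ell>L-2\}\subset D\setminus U_{L-2}.
\end{equation}
All test functions below are bounded Sobolev functions that vanish quasi-everywhere outside \(D\). They are admissible in \eqref{eqThree} by \eqref{eqTest}, and \(\lambda\) and \(\omega_D\) do not contribute. Test functions built from quotients are familiar from the uniqueness arguments in \cite{BO,DS}.

Let \(G=\{L-2<\ell<L-1\}\) and
\[
H_1(t)=\int_0^te^{-(p-1)s}\chi_{(L-2,L-1)}(s)\dif s,\qquad H_2(t)=\int_0^t\chi_{(L-2,L-1)}(s)\dif s.
\]
We test the equation for \(\theta\) with \(H_1(\ell)\) and the equation for \(w\) with \(H_2(\ell)\), and subtract. Since \(0\le H_1\le H_2\le1\), we obtain from \eqref{eqLevel} that
\begin{equation}\label{eqEnergyOne}
\int_G\bar w^{p-1}Q(a,b)=\int_D\bigl(H_1(\ell)-H_2(\ell)\bigr)+\int H_2(\ell)\dif\sigma\le\epsilon_L.
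\end{equation}
Next, let \(\kappa=\alpha^2\). For \(s>0\), the function \((1-\rho^s)/s\) has gradient \(\rho^s(a-c)\). We use it with \(s=p-1+\kappa\) in the equation for \(w\) and with \(s=\kappa\) in the equation for \(v\). Subtracting, we get
\begin{equation}\label{eqEnergyTwo}
\int\bar v^{p-1}\rho^\kappa Q(a,c)\le\frac{4|D|}{\kappa}.
\end{equation}

\emph{Step 3. Estimate of \(\nu(D)\).}
Let \(\Phi\) be a smooth nondecreasing function with \(\Phi=0\) in \((-\infty,L-2]\) and \(\Phi=1\) in \([L-1,\infty)\), whose first two derivatives are bounded by an absolute constant. Testing the equation for \(v\) with \(\Phi(\ell)\) gives
\begin{equation}\label{eqNu}
\int\Phi(\ell)\dif\nu\le\epsilon_L+\int_G\bar v^{p-1}\Phi'(\ell)\,\cA(c)\cdot(a-b).
\end{equation}
We decompose the last integrand by means of the identity
\begin{equation}\label{eqIdentity}
\cA(c)\cdot(a-b)=T+Q(b,c)-Q(a,c),\qquad T:=\cA(b)\cdot(c-b)-\cA(a)\cdot(c-a).
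\end{equation}

To handle \(T\), we test the equation for \(\theta\) with \(\varphi_1=(\bar v/\bar\theta)^{p-1}\Phi'(\ell)\) and the equation for \(w\) with \(\varphi_2=(\bar v/\bar w)^{p-1}\Phi'(\ell)\). We have
\begin{align*}
\cA(\nabla\theta)\cdot\nabla\varphi_1&=\bar v^{p-1}\cA(b)\cdot\bigl((p-1)\Phi'(\ell)(c-b)+\Phi''(\ell)(b-a)\bigr),\\
\cA(\nabla w)\cdot\nabla\varphi_2&=\bar v^{p-1}\cA(a)\cdot\bigl((p-1)\Phi'(\ell)(c-a)+\Phi''(\ell)(b-a)\bigr).
\end{align*}
Since \(0\le\varphi_1\le\varphi_2\le C\chi_G\), subtraction gives
\[
\int_G\bar v^{p-1}\bigl((p-1)\Phi'(\ell)T+\Phi''(\ell)Q(a,b)\bigr)=\int_D(\varphi_1-\varphi_2)+\int\varphi_2\dif\sigma\le C\epsilon_L.
\]
By \eqref{eqEnergyOne} and \(\bar v\le\bar w\), it follows that
\begin{equation}\label{eqT}
\int_G\bar v^{p-1}\Phi'(\ell)\,T\le C\epsilon_L.
\end{equation}

For the remaining terms in \eqref{eqIdentity}, let \(0<\tau\le1\) and apply Lemma~\ref{lemAlgebra} at each point with \(t=\tau\rho^\alpha\). As \(\alpha\beta=p-1\),
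\[
\bar v^{p-1}\bigl(Q(b,c)-Q(a,c)\bigr)\le C\tau^\alpha\,\bar v^{p-1}\rho^\kappa Q(a,c)+C\tau^{-\beta}\,\bar w^{p-1}Q(a,b).
\]
Combining this with \eqref{eqEnergyOne}--\eqref{eqT}, we arrive at
\[
\int\Phi(\ell)\dif\nu\le C\tau^\alpha|D|+C\tau^{-\beta}\epsilon_L.
\]
In \(D\setminus U\) we have \(\log(\theta/w)\ge L\), so \(\Phi(\ell)\to1\) there as \(\delta\to0\). By Fatou's lemma,
\[
\nu(D)\le C\tau^\alpha|D|+C\tau^{-\beta}\epsilon_L.
\]
We let \(L\to\infty\) and then \(\tau\to0\). The conclusion follows from \eqref{eqReduction}.
\end{proof}

\section{Proofs of Theorem~\ref{thmZ} and Corollary~\ref{corMain}}\label{secProofs}

\begin{proof}[Proof of Theorem~\ref{thmZ}]
By Lemma~\ref{lemUpper}, \(S\subset Z\). Let \(f\in L^\infty(\Omega)\) be nonnegative and vanish almost everywhere in \(S\), and let \(\lambda\) be the defect measure of \(\zeta_f\). Taking \(\varphi=\zeta_1\) in \eqref{eqCarrier}, we get \(\lambda(\Omega\setminus S)=0\) and \(f\chi_{\{\zeta_f>0\}}=f\). Hence
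\begin{equation}\label{eqCriterion}
\zeta_f\text{ is a solution with datum }f\quad\text{if and only if}\quad\lambda(S)=0.
\end{equation}

Suppose that a component \(D\) satisfies \eqref{eqH} with a set \(U\). Then \(\theta_U\le\theta_D\) and \(\theta_U=0\) quasi-everywhere outside \(U\), so \(\theta_U^{\,p-1}V\) is finite. If a supersolution were positive in \(D\), Proposition~\ref{propNoFlux} with \(v=\theta_U\) would give \(\omega_U(S)=0\), contrary to \eqref{eqH}. By Theorem~\ref{thmSMP}, every supersolution thus satisfies \(u_*\equiv0\) in \(D\). In particular, \(D\subset Z\).

Suppose that \(D\) does not satisfy \eqref{eqH}. Then \(\omega_{U_L}(S)=0\) for all the sets \(U_L\) of Proposition~\ref{propFlux}, and the defect measure of \(\zeta_{\chi_D}\) does not charge \(S\). By \eqref{eqCriterion}, \(\zeta_{\chi_D}\) is a solution. It is positive in \(D\), so \(D\cap Z=\emptyset\). This identifies \(Z\). Supersolutions vanish quasi-everywhere in \(S\) by Proposition~\ref{propWiener}.

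We turn to existence. Let \(w_0=\chi_{\Omega\setminus Z}\zeta_1\). It is the sum of the solutions \(\zeta_{\chi_D}\) over the components \(D\subset\Omega\setminus Z\). These functions are positive on disjoint sets, so their equations can be added, and \(w_0\) is a solution. If \(f=0\) almost everywhere in \(Z\), then \(\zeta_f=0\) almost everywhere in \(Z\) by \eqref{eqSplit}. Proposition~\ref{propNoFlux}, with \(u=w_0\) and \(v=\zeta_f\), and \eqref{eqCriterion} show that \(\zeta_f\) is a solution.

Conversely, let \(w\) be a solution with datum \(f\). Then \(w=\zeta_f\), and comparison of \eqref{eqMain} with \eqref{eqDefect} gives \(f=0\) almost everywhere in \(\{w=0\}\), a set that contains \(Z\). By Theorem~\ref{thmSMP}, this also shows that \(w>0\) in \(D\) if \(\int_Df>0\). If \(\int_Df=0\), then \(w=0\) in \(D\) by \eqref{eqSplit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMain}]
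Comparable potentials have comparable functions \(\gamma\). They have therefore the same set \(S\), the same components and the same condition \eqref{eqH}, which gives (a). Assertion (b) is immediate from Theorem~\ref{thmZ}.

If \(V\) is locally finite, then \(C_c^\infty(\Omega)\subset X\), and \(S\) has zero capacity by Proposition~\ref{propWiener}. If \(S\) has zero capacity, then \eqref{eqH} fails because \(\omega_U\) is diffuse. Next, a component \(D\) has density \(0\) or \(1\) at every point of \(\Omega\setminus S\). If \(\cH^{N-1}(S)=0\), its essential boundary in \(\Omega\) is thus \(\cH^{N-1}\)-negligible, and \(\nabla\chi_D=0\) in \(\Omega\) by Federer's criterion \cite[4.5.6 and 4.5.11]{Fe}. For connected \(\Omega\), the set \(D\) then has full measure. This proves (c).

If \(S=\emptyset\), the alternative in (d) follows from (c) and Theorem~\ref{thmSMP}. If all components satisfy \eqref{eqH}, it follows from (b). In the remaining case, some \(\zeta_{\chi_D}\) is a nontrivial solution that vanishes on the nonempty set \(S\).
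\end{proof}

\section{Prescribing the universal zero-set}\label{secInverse}

We now indicate the dependence on the potential by writing \(\gamma_V\), \(I_V\), \(S(V)\) and \(Z(V)\). The function \(\gamma_V\) is nondecreasing in \(V\), and taking the minimum of two competitors shows that \(\gamma_{V+V'}\le\gamma_V+\gamma_{V'}\). Hence
\begin{equation}\label{eqUnion}
S(V+V')=S(V)\cup S(V').
\end{equation}
We first deal with sets of zero capacity.

\begin{lemma}\label{lemPolar}
For every \(G_\delta\) set \(P\subset\Omega\) of zero capacity, there is a Borel function \(W\ge0\) such that \(S(W)=P\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemPolar}]
If \(P\) is empty, take \(W=0\). Otherwise \(p\le N\), and by Kilpel\"ainen's theorem \cite{Ki} there is an \(\cA\)-superharmonic function \(s\) in \(\R^N\) with \(P=\{s=+\infty\}\). Fix a ball \(B\Supset\Omega\). After adding a constant, \(s\ge0\) in \(B\).

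The set \(G_n=\{x\in\Omega:s(x)>2^n\}\) is open and contains \(P\). Let \(u_n\in W_0^{1,p}(B)\) be equal to \(1\) in \(G_n\) and satisfy \(\int\cA(\nabla u_n)\cdot\nabla\varphi=0\) for every \(\varphi\in W_0^{1,p}(B)\) that vanishes in \(G_n\). By comparison, \(0\le u_n\le\min\{1,2^{-n}s\}\). Set
\[
h_n=\tfrac12+\tfrac12(1-u_n)^{p'}.
\]
Then \(\cA(\nabla h_n)=-(p'/2)^{p-1}(1-u_n)\cA(\nabla u_n)\). The test functions \((1-u_n)\eta\), with \(\eta\in C_c^\infty(B)\), show that
\[
\DA h_n=(p'/2)^{p-1}\cA(\nabla u_n)\cdot\nabla u_n=:W_nh_n^{p-1}\quad\text{in }B,
\]
which defines a nonnegative function \(W_n\in L^1(B)\). The function \(1-h_n\) is \(\cA\)-superharmonic and satisfies \(0\le1-h_n\le p'2^{-n}s\) almost everywhere, hence everywhere in \(B\). Let \(W=\sum_{n\ge1}W_n\).

Let \(x\in P\) and \(B_R(x)\Subset\Omega\). We have \(h_n(x)=1/2\) for all \(n\), while \(h_n\to1\) almost everywhere. For large \(n\), Lemma~\ref{lemLower} with the potential \(W_n\) forces \(I_W(x,R)\ge I_{W_n}(x,R)>\epsilon_0\). Since \(R\) is arbitrarily small, \(x\in S(W)\).

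Let \(x\in\Omega\setminus P\) and \(B_{3R}(x)\subset\Omega\). By the lower bound in \eqref{eqKM} and \(h_n\ge1/2\),
\[
\mathbf W^{W_n}(x,R)\le C\bigl(1-h_n(x)\bigr)\le C2^{-n}s(x).
\]
We sum these estimates, using the subadditivity of \(t\mapsto t^{1/(p-1)}\) if \(p\ge2\) and Minkowski's inequality if \(p<2\). This gives \(\mathbf W^W(x,R)<\infty\). The choice \(\psi=1\) shows that \(I_W(x,R)\le C\,\mathbf W^W(x,R)\), so \(x\notin S(W)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmInverse}]
We have seen in Section~\ref{secProofs} that \(Z\) is the zero-set of the solution \(w_0\). By Lemma~\ref{lemUpper}, \(Z=\bigcap_n\{w_0<1/n\}\) is a \(G_\delta\) set and \(\Omega\setminus Z\) is finely open.

Conversely, let \(F\) have these properties. If \(\phi\in W_0^{1,p}(B_{2r}(x))\) equals \(1\) quasi-everywhere in \(F\cap B_r(x)\), we may take \(\psi=1-\phi\) for the potential \(\infty_F\). By the Poincar\'e inequality,
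\[
\gamma_{\infty_F}(x,r)\le Cr^{p-N}\capt_p\bigl(F\cap B_r(x),B_{2r}(x)\bigr),
\]
and so \(S(\infty_F)\subset F\). The function \(\theta_{\Omega\setminus F}\) vanishes quasi-everywhere in \(F\) and is positive outside \(S(\infty_F)\). Hence \(F\setminus S(\infty_F)\) has zero capacity. It is contained in a \(G_\delta\) set \(P\) of zero capacity, and after intersecting with \(F\) we may assume that \(P\subset F\). Take \(W\) from Lemma~\ref{lemPolar}. By \eqref{eqUnion}, \(S(W+\infty_F)=F\).

Let \(\zeta\) be the variational solution with datum \(1\) for the potential \(W+\infty_F\). By Proposition~\ref{propWiener}, \(\{\zeta=0\}=F\). With \(k=(p')^{p-1}\), define
\[
V=k\Bigl(W+\frac{\cA(\nabla\zeta)\cdot\nabla\zeta}{\zeta^p}\Bigr)\ \text{ in }\Omega\setminus F,\qquad V=+\infty\ \text{ in }F,
\]
where we choose a Borel representative. The function \(w=\zeta^{p'}\) satisfies \(\cA(\nabla w)=k\zeta\cA(\nabla\zeta)\) and \(Vw^{p-1}=V\zeta^p\in L^1(\Omega)\). Testing the equation for \(\zeta\) with \(k\zeta\eta\), where \(\eta\in C_c^\infty(\Omega)\), we get
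\[
\int\cA(\nabla w)\cdot\nabla\eta+\int Vw^{p-1}\eta=\int k\zeta\eta.
\]
Thus \(w\) is a solution for the potential \(V\), and \(Z(V)\subset\{w=0\}=F\).

Suppose that \(x\in F\setminus Z(V)\), and let \(D\) be the component of \(\Omega\setminus S(V)\) that contains \(x\). Since \(w(x)=0\), Theorem~\ref{thmSMP} gives \(D\subset F\). Then \(V=+\infty\) in \(D\). This is impossible, because \(D\) has positive measure and \(\zeta_{\chi_D}\in L^p(\Omega;V)\) is positive in \(D\). Hence \(Z(V)=F\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{An79} A. Ancona, \emph{Une propri\'et\'e d'invariance des ensembles absorbants par perturbation d'un op\'erateur elliptique}, Comm. Partial Differential Equations \textbf{4} (1979), 321--337.

\bibitem{An12} A. Ancona, \emph{Positive solutions of Schr\"odinger equations and fine regularity of boundary points}, Math. Z. \textbf{272} (2012), 405--427.

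\bibitem{BST} M. Bertsch, F. Smarrazzo and A. Tesei, \emph{A note on the strong maximum principle}, J. Differential Equations \textbf{259} (2015), 4356--4375.

\bibitem{BM} M. Biroli and S. Marchi, \emph{Wiener criterion at the boundary related to \(p\)-homogeneous strongly local Dirichlet forms}, Le Matematiche \textbf{62} (2007), no.~2, 37--52.

\bibitem{BBL} A. Bj\"orn, J. Bj\"orn and V. Latvala, \emph{The Cartan, Choquet and Kellogg properties for the fine topology on metric spaces}, J. Anal. Math. \textbf{135} (2018), 59--83.

\bibitem{BO} H. Brezis and L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. \textbf{10} (1986), 55--64.

\bibitem{BP} H. Brezis and A.~C. Ponce, \emph{Remarks on the strong maximum principle}, Differential Integral Equations \textbf{16} (2003), 1--12.

\bibitem{BOP} S. Buccheri, L. Orsina and A.~C. Ponce, \emph{An Agmon--Allegretto--Piepenbrink principle for Schr\"odinger operators}, arXiv:2111.05913.

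\bibitem{DMM} G. Dal Maso and U. Mosco, \emph{Wiener criteria and energy decay for relaxed Dirichlet problems}, Arch. Rational Mech. Anal. \textbf{95} (1986), 345--387.

\bibitem{DMMu} G. Dal Maso and F. Murat, \emph{Asymptotic behaviour and correctors for Dirichlet problems in perforated domains with homogeneous monotone operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{24} (1997), 239--290.

\bibitem{DS} J.~I. D\'iaz and J.~E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 521--524.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FMZ} N. Fusco, S. Mukherjee and Y.~R.-Y. Zhang, \emph{A variational characterisation of the second eigenvalue of the \(p\)-Laplacian on quasi open sets}, Proc. Lond. Math. Soc. \textbf{119} (2019), 579--612.

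\bibitem{GZ} R. Gariepy and W.~P. Ziemer, \emph{A regularity condition at the boundary for solutions of quasilinear elliptic equations}, Arch. Rational Mech. Anal. \textbf{67} (1977), 25--39.

\bibitem{GH} A. Grigor'yan and W. Hansen, \emph{A Liouville property for Schr\"odinger operators}, Math. Ann. \textbf{312} (1998), 659--716.

\bibitem{GR} M. Grun-Rehomme, \emph{Caract\'erisation du sous-diff\'erentiel d'int\'egrandes convexes dans les espaces de Sobolev}, J. Math. Pures Appl. \textbf{56} (1977), 149--156.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{Ki} T. Kilpel\"ainen, \emph{Singular solutions to \(p\)-Laplacian type equations}, Ark. Mat. \textbf{37} (1999), 275--289.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

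\bibitem{Kl} T. Klimsiak, \emph{Location of zeros of non-trivial positive supersolutions to Schr\"odinger equations}, arXiv:1912.07307.

\bibitem{MZ} J. Mal\'y and W.~P. Ziemer, \emph{Fine regularity of solutions of elliptic partial differential equations}, American Mathematical Society, 1997.

\bibitem{OP16} L. Orsina and A.~C. Ponce, \emph{Strong maximum principle for Schr\"odinger operators with singular potential}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 477--493.

\bibitem{OP} L. Orsina and A.~C. Ponce, \emph{On the nonexistence of Green's function and failure of the strong maximum principle}, J. Math. Pures Appl. \textbf{134} (2020), 72--121; arXiv:1808.07267.

\bibitem{Tr} N.~S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. \textbf{20} (1967), 721--747.

\bibitem{VY} L. V\'eron and C. Yarur, \emph{Boundary value problems with measures for elliptic equations with singular potentials}, with an appendix by A. Ancona, J. Funct. Anal. \textbf{262} (2012), 733--772.

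\end{thebibliography}

\end{document}
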